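\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\newcommand{\cP}{\mathcal{P}}

\title{Decomposing graphs into forests, one with small components:\\ the Nine Dragon Tree problem at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Let $G$ be a graph that decomposes into $k+1$ forests.
 We ask how small the components of the last forest can be made, with no further assumption on the density of $G$.
 We prove a deficiency formula that bounds, for any $d$, the total amount by which these components exceed $d$ edges.
 We also show that one decomposition works for all $d$ at once, in the sense that a component with more than $d$ edges occurs only inside a subgraph that is too dense for $d$.
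 The case of deficiency zero proves a conjecture of Mies and Moore on $(k,d)$-sparse graphs, and with it the Strong Nine Dragon Tree Conjecture of Montassier, Ossona de Mendez, Raspaud, and Zhu.
 The formula is attained for every value of the deficiency.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and may have parallel edges.
For a vertex set $X$ of a graph $G=(V,E)$ we write $e(X)$ for the number of edges with both ends in $X$.
The \emph{fractional arboricity} of $G$ is $a_f(G)=\max_{|X|\geq 2} e(X)/(|X|-1)$.
By the theorem of Nash-Williams~\cite{NW64}, $E$ can be partitioned into $k+1$ forests if and only if $a_f(G)\leq k+1$.
When this inequality has room to spare, one expects that one of the forests can be made very simple.

Fix an integer $k\geq 1$.
A \emph{decomposition} of $G$ is a partition $(T_1,\dots,T_k,F)$ of $E$ into $k+1$ forests.
We regard all of them as spanning subgraphs, and we identify a component of $F$ with its vertex set.
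The Strong Nine Dragon Tree Conjecture of Montassier, Ossona de Mendez, Raspaud, and Zhu~\cite{MORZ12} asserts that if
\begin{equation}\label{eq:threshold}
 a_f(G)\leq k+\frac{d}{k+d+1},
\end{equation}
then $G$ has a decomposition in which every component of $F$ has at most $d$ edges.
The conjecture says nothing about a graph that violates~\eqref{eq:threshold}, however slightly and on however few vertices.

To treat all graphs we need two quantities.
It is convenient to allow positive integer vertex weights $w$, where $w\equiv 1$ unless stated otherwise.
For an integer $d\geq 0$ and a nonempty set $X\subseteq V$ let
\[
 q=\frac{k+d+1}{k+1},\qquad \delta(X)=(k+1)|X|-e(X),\qquad s_d(X)=\big\lfloor k+w(X)-q\,\delta(X)\big\rfloor .
\]
We call $X$ \emph{$d$-dense} if $s_d(X)\geq 1$.
The \emph{deficiency} of $G$ and the \emph{excess} of a forest $F$ are
\[
 S_d(G)=\max\sum_i s_d(X_i)\qquad\text{and}\qquad \ex_d(F)=\sum_{K}\max\{0,\,w(K)-d-1\}.
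\]
Here the maximum ranges over all families of pairwise disjoint nonempty sets $X_i\subseteq V$, including the empty family, and $K$ ranges over the components of $F$.
For $w\equiv1$ a component with $d+t$ edges, $t\geq0$, contributes $t$ to the excess.
So deleting $\ex_d(F)$ suitable edges of $F$, one leaf edge at a time, leaves only components with at most $d$ edges.

\paragraph{Our Results.}

The main theorem says that the deficiency bounds the excess.

\begin{thm}\label{thm:deficiency}
 Let $k\geq1$ and $d\geq0$.
 Every graph $G$ with $a_f(G)\leq k+1$ and positive integer vertex weights has a decomposition $(T_1,\dots,T_k,F)$ with $\ex_d(F)\leq S_d(G)$.
\end{thm}

Following~\cite{KKWWZ13,CKKWZ17}, a graph is \emph{$(k,d)$-sparse} if $(k+1)(k+d)|X|-(k+d+1)e(X)\geq k^2$ for every nonempty vertex set $X$.
This is the same as $S_d(G)=0$.

\begin{thm}\label{thm:sparse}
 Let $k\geq1$ and $d\geq0$, and let $G$ be an $n$-vertex graph with $a_f(G)\leq\gamma\leq k+1$.
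 \begin{enumerate}[label=(\roman*)]
  \item If $G$ is $(k,d)$-sparse, then it has a decomposition in which every component of $F$ has at most $d$ edges.\label{enum:sparse}
  \item $G$ has a decomposition with $\ex_d(F)\leq n\cdot\max\{0,\,1-q(k+1-\gamma)\}$.\label{enum:linear}
 \end{enumerate}
\end{thm}

Item~\ref{enum:sparse} was conjectured by Mies and Moore~\cite{MM24a}.
If $\gamma$ is the right-hand side of~\eqref{eq:threshold}, then $q(k+1-\gamma)=1$, and item~\ref{enum:linear} is the Strong Nine Dragon Tree Conjecture.
Beyond that value the bound on the excess grows only linearly in $\gamma$.

The weighted form of Theorem~\ref{thm:deficiency} also lets us handle all values of $d$ together.

\begin{thm}\label{thm:local}
 Every graph $G$ with $a_f(G)\leq k+1$ has a decomposition $(T_1,\dots,T_k,F)$ such that, for every $d\geq 0$, each component of $F$ with more than $d$ edges is contained in a $d$-dense set.
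\end{thm}

For example, every simple planar graph decomposes into three forests so that each component of the third with more than $d$ edges lies in a set $X$ with $e(X)\geq 3|X|-3(|X|+1)/(d+3)$.
That is, large components occur only inside subgraphs that are nearly triangulations.

The bounds cannot be improved.

\begin{thm}\label{thm:tight}
 Let $k,d\geq1$.
 \begin{enumerate}[label=(\roman*)]
  \item For every $s\geq0$ there are arbitrarily large graphs $G$ with $a_f(G)\leq k+1$ and $S_d(G)=s$ all of whose decompositions satisfy $\ex_d(F)\geq s$.\label{enum:tight-s}
  \item For $s=1$ and any $\varepsilon>0$ these graphs can be chosen so that $a_f(G)\leq k+\frac{d}{k+d+1}+\varepsilon$ and $V(G)$ is the only $d$-dense set.\label{enum:tight-one}
 \end{enumerate}
\end{thm}

\paragraph{Related Work.}

Montassier \textit{et al.}~\cite{MORZ12} also posed the weaker Nine Dragon Tree Conjecture, which asks only that $F$ have maximum degree at most $d$, and they showed that~\eqref{eq:threshold} cannot be relaxed.
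After partial results in~\cite{MORZ12,KKWWZ13,CKKWZ17,Yang18}, the weaker conjecture was proved by Jiang and Yang~\cite{JY17}.
Mies and Moore~\cite{MM24c} extended it to $(k,d)$-sparse graphs with $a_f(G)\leq k+1$.

For component sizes, the case $d=1$ is due to Yang~\cite{Yang18}, and the case $(k,d)=(1,2)$ to Kim \textit{et al.}~\cite{KKWWZ13}.
Mies and Moore proved the strong conjecture for $d\leq k+1$~\cite{MM23}, and then Theorem~\ref{thm:sparse}\ref{enum:sparse} for $d\leq 2(k+1)$~\cite{MM24a}.
For general $d$ they showed that~\eqref{eq:threshold} gives components with at most about $d+\frac k2\big(\frac d{k+1}\big)^2$ edges~\cite{MM24b}, and they report that Zhang, Zhu, and Yang announced a similar bound.
See~\cite{Mies25} for a recent account.
The analogue of the strong conjecture for pseudoforests was proved by Grout and Moore~\cite{GM20} and strengthened in~\cite{MMS25}.

Planar triangulations lie at the other end of the density range, since their fractional arboricity tends to $3$.
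Gon\c{c}alves~\cite{Gon09} showed that every simple planar graph decomposes into three forests, one of maximum degree at most $4$.
Knauer and Ueckerdt~\cite{KU19} showed that a $4$-connected triangulation decomposes into two trees and a Hamiltonian path, and they asked for general conditions behind such results.
Their paper was the starting point of the present one.

Our proof uses several known ideas.
The ordered decompositions of Section~\ref{sec:ordered} are the legal orders of Jiang and Yang~\cite{JY17}, which also underlie~\cite{GM20,MM23,MM24a,MM24b}, and Lemma~\ref{lem:improve} is a form of their special path augmentation.
Cancelling cycles in a fractional assignment and then rounding from the leaves goes back to Lenstra, Shmoys, and Tardos~\cite{LST90}.
Contracting a dense set to a vertex with no spare capacity is taken from~\cite{KKWWZ13,CKKWZ17}.
The earlier proofs improve a decomposition by exchanging a few edges at a time, and then bound the number of small components adjacent to each large one.
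The new step here is to redecompose all of $T_j\cup F$ outside a densest subgraph, for one $j$ at a time.
This gives one global inequality for each $j$, and the sum of these $k$ inequalities is exactly what is needed.

\paragraph{Organization of the Paper.}

Section~\ref{sec:key} contains the key lemma, which redecomposes the union of two forests.
In Section~\ref{sec:ordered} we apply it to a suitably minimal decomposition and obtain a dense set around any unavoidable excess.
Section~\ref{sec:proofs} derives Theorems~\ref{thm:deficiency}--\ref{thm:local}, and Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}.
Section~\ref{sec:conc} lists what remains open.

\section{The Key Lemma}\label{sec:key}

For a function $f$ on vertices we write $f(Z)=\sum_{v\in Z}f(v)$.
Besides the theorem of Nash-Williams we use two standard results.
\begin{itemize}
 \item \emph{Matroid union}~\cite{EF65}.
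  The ground set of two matroids with rank functions $\rk_1,\rk_2$ can be partitioned into an independent set of each if and only if $|A|\leq\rk_1(A)+\rk_2(A)$ for all subsets $A$.
  Moreover, the edge sets of a graph that can be partitioned into $k$ forests are the independent sets of a matroid.
 \item \emph{Supply and demand}~\cite{Gale57}.
  Let $b$ be a nonnegative real function on the vertices of a graph with $e(Z)\leq b(Z)$ for all vertex sets $Z$.
  Then each edge can be split into two nonnegative shares with sum $1$, one for each end, so that the shares of every vertex $v$ sum to at most $b(v)$.
\end{itemize}

Let $H=(V,E)$ be a graph and $\cP$ a partition of $V$.
We write $H/\cP$ for the graph obtained by identifying each class to one vertex.
All edges are kept, and an edge inside a class becomes a loop, which lies in no forest of $H/\cP$.
For $A\subseteq E$, let $\rk(A)$ and $\rk_\cP(A)$ be the largest size of a subset of $A$ that is a forest in $H$ and in $H/\cP$, respectively.

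\begin{lem}\label{lem:key}
 Let $H=(V,E)$ be a graph, $\cP$ a partition of $V$, and $\mu\colon V\to\mathbb R_{>0}$.
 Let one vertex of each class be designated as its \emph{leader}, and put $c(v)=2$ for leaders and $c(v)=1$ for all other vertices.
 Assume that
 \begin{enumerate}[label=(\alph*)]
  \itemsep0pt
  \item $|A|\leq\rk(A)+\rk_\cP(A)$ for all $A\subseteq E$, and\label{enum:a}
  \item $e(Z)+\mu(Z)\leq c(Z)$ for all $Z\subseteq V$.\label{enum:b}
 \end{enumerate}
 Then $E$ can be partitioned into a forest $T$ of $H/\cP$ and a forest $F$ of $H$ such that $\mu(K)\leq2$ for every component $K$ of $(V,F)$.
\end{lem}
\begin{proof}
 We use induction on $|E|$.
 By~\ref{enum:b} every vertex has $\mu(v)\leq2$, which settles the case $E=\emptyset$.
 Otherwise one of the following three cases applies.

 \medskip\noindent\textbf{Case 1: Some nonempty $A$ attains equality in~\ref{enum:a}.}
 By matroid union, $A$ can be partitioned into a forest $T_A$ of $H/\cP$ and a forest $F_A$ of $H$.
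 Equality forces $|T_A|=\rk_\cP(A)$ and $|F_A|=\rk(A)$.
 Let $H'$ have the components of $(V,A)$ as its vertices and $E\setminus A$ as its edges.
 Let $\cP'$ put two such components in one class if they are connected by $A$ in $H/\cP$.

 The two ranks of a set $A'\subseteq E\setminus A$ in the new instance are $\rk(A\cup A')-\rk(A)$ and $\rk_\cP(A\cup A')-\rk_\cP(A)$.
 Hence~\ref{enum:a} holds for $H'$ and $\cP'$.
 In particular $H'$ has no loop, since both ranks of a loop are $0$.
 Thus $A$ contains every edge of $H$ that lies inside a component of $(V,A)$.

 For such a component $C$ put $\mu'(C)=\mu(C)$ and $c'(C)=c(C)-e(C)$.
 Then~\ref{enum:b} holds for $H'$, $\mu'$, and $c'$, and $c'(C)\geq\mu(C)>0$.
 Consider a class of $\cP'$ that consists of $p$ components, which together contain $\nu$ vertices and $\ell$ classes of $\cP$.
 These components contain $\nu-p$ edges of $F_A$ and $\ell-1$ edges of $T_A$.
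 So their values of $c'$ sum to $(\nu+\ell)-(\nu-p)-(\ell-1)=p+1$.
 As these values are positive integers, exactly one is $2$ and the others are $1$.
 Taking the former as the leader, we obtain a smaller instance of the lemma.
 If $(T',F')$ is a solution to it, then $(T'\cup T_A,\,F'\cup F_A)$ is a solution for $H$.

 \medskip
 From now on assume that~\ref{enum:a} is strict for all nonempty $A$.
 Applied to a single edge $uv$, this shows that $u$ and $v$ lie in different classes.
 If $u$ is a leader, we can \emph{assign $uv$ to $u$} as follows: delete $uv$, unite the classes of $u$ and $v$, and let the leader of the class of $v$ lead the union.
 This lowers $c(u)$ to $1$ and lowers each value of $\rk_\cP$ by at most $1$, so~\ref{enum:a} is preserved.
 A solution of the new instance becomes a solution for $H$ when $uv$ is added to $T$.

 \medskip\noindent\textbf{Case 2: Some vertex $u$ has degree $1$.}
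 Let $uv$ be its edge.
 If $u$ is a leader, assign $uv$ to $u$ and delete the now isolated vertex $u$.
 Condition~\ref{enum:b} is inherited, so induction applies, and $u$ becomes a component of $F$ on its own.

 If $u$ is not a leader, delete $u$ and add $\mu(u)$ to $\mu(v)$.
 Condition~\ref{enum:a} is inherited.
 Since $c(u)=1$, condition~\ref{enum:b} for a set $Z\ni v$ is the old condition for $Z\cup\{u\}$.
 Apply induction and add $uv$ to $F$.

 \medskip\noindent\textbf{Case 3: $H$ contains a cycle, possibly of length $2$.}
 By~\ref{enum:b} we can split the edges so that the shares of each vertex $v$ sum to at most $c(v)-\mu(v)$.
 Shifting the same amount in the same direction on every edge of the cycle changes none of these sums.
 So we may assume that some edge $uv$ gives share $1$ to $u$.
 As $\mu(u)>0$, the vertex $u$ is a leader.
 Assign $uv$ to $u$.
 The shares of the remaining edges show that~\ref{enum:b} still holds, and induction applies.
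\end{proof}

We shall apply Lemma~\ref{lem:key} outside a set $Y$ of vertices that is to be left alone.
Write $e(Z,Y)$ for the number of edges between disjoint sets $Z$ and $Y$.

\begin{lem}\label{lem:outside}
 Let $H$ be the union of two forests, and let its vertex set be the disjoint union of $Y$ and $W$, where $Y$ may be empty.
 Let $\lambda>0$ and $g\colon W\to\mathbb R_{\geq0}$, and assume that
 \[
  \sigma(Z):=\lambda\big(2|Z|-e(Z)-e(Z,Y)\big)-g(Z)>0\qquad\text{for all nonempty }Z\subseteq W.
 \]
 Then the edges with at least one end in $W$ can be partitioned into forests $T^\circ$ and $F^\circ$ such that
 \begin{enumerate}[label=(\arabic*)]
  \itemsep0pt
  \item $F^\circ$ has no edge with an end in $Y$, and every component $K$ of $(W,F^\circ)$ has $g(K)<2\lambda$;\label{enum:light}
  \item no path in $T^\circ$ joins two distinct vertices of $Y$.\label{enum:separate}
 \end{enumerate}
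 If in addition $x\in W$ and $0<\tau<2\lambda$ are such that $\sigma(Z)>\lambda-\tau$ whenever $x\in Z\subseteq W$, then we can also require that
 \begin{enumerate}[label=(\arabic*),start=3]
  \item the component $K$ of $x$ in $F^\circ$ has $g(K)<\tau$, or no path in $T^\circ$ joins $x$ to $Y$.\label{enum:dichotomy}
 \end{enumerate}
\end{lem}
\begin{proof}
 By scaling we may take $\lambda=1$.
 Since $\sigma(\{v\})>0$, each $v\in W$ has at most one edge to $Y$.
 Let $N$ be the set of those that have one.
 Let $H^*$ be $H[W]$ together with a new vertex $z$ and, if $x$ is given, a new edge $xz$.
 Let $\cP$ consist of the class $N\cup\{z\}$, led by $z$, and of singletons.
 For a small $\varepsilon>0$ put $\mu(v)=g(v)+\varepsilon$ for $v\in W$.
 Put $\mu(z)=2-\tau$ if $x$ is given, and $\mu(z)=1$ otherwise.

 We first check~\ref{enum:b}.
 For $Z\subseteq W$ we have $c(Z)-e(Z)-\mu(Z)=\sigma(Z)-\varepsilon|Z|$.
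 Adding $z$ to $Z$ increases this quantity, unless $x$ is given and $x\in Z$, in which case it changes by $\tau-1$.
 So~\ref{enum:b} holds when $\varepsilon$ is small enough.

 Next we check~\ref{enum:a}.
 Distinct components of an edge set $A$ share at most one vertex in $H^*/\cP$, namely the class $N\cup\{z\}$.
 Hence both ranks are additive over components, and we may assume that $A$ is nonempty and connected, with vertex set $C$.
 If $C$ avoids $N\cup\{z\}$, then both ranks equal $|C|-1$, and $|A|\leq2(|C|-1)$ because $H$ is the union of two forests.
 Otherwise let $Z=C\setminus\{z\}$.
 Then $\rk(A)=|C|-1$ and $\rk_\cP(A)=|Z\setminus N|$.
 From $\sigma(Z)>0$ we get $e(Z)\leq(|Z|-1)+|Z\setminus N|$.
 If $z\in C$, then $A$ has at most one further edge and $|C|=|Z|+1$.
 In either case~\ref{enum:a} follows.

 Let $(T,F)$ be given by Lemma~\ref{lem:key}.
 Put $F^\circ=F-xz$, and let $T^\circ$ consist of $T-xz$ and all edges between $W$ and $Y$.
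 Then~\ref{enum:light} holds since $g<\mu$ on $W$.
 Every component of $T-xz$ contains at most one vertex of $N$, so $T^\circ$ is a forest satisfying~\ref{enum:separate}.
 Finally, let $x$ be given.
 If $xz\in F$, then the component $K$ of $x$ in $F^\circ$ has $g(K)<\mu(K)\leq2-\mu(z)=\tau$.
 If $xz\in T$, then the component of $x$ in $T-xz$ contains no vertex of $N$, so $T^\circ$ does not join $x$ to $Y$.
\end{proof}

\section{Ordered Decompositions}\label{sec:ordered}

Throughout this section $G=(V,E)$ is a graph with $a_f(G)\leq k+1$ and positive integer weights $w$, and $d\geq0$ is fixed.
Call a nonempty set $X\subseteq V$ \emph{rigid} in a decomposition if every $T_i[X]$ is connected.
Equivalently, $T_1\cup\dots\cup T_k$ has exactly $k(|X|-1)$ edges inside $X$.
The union of two intersecting rigid sets is rigid.
By the theorem of Nash-Williams, if $T_1\cup\dots\cup T_k$ together with an edge $f$ of $F$ cannot be partitioned into $k$ forests, then both ends of $f$ lie in a common rigid set.
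Call $X$ \emph{closed} if it is rigid and is a union of components of $F$.

\begin{prop}\label{prop:dense-set}
 If $G$ has no decomposition of excess $0$, then there are a decomposition and a closed set $X$ in it such that $w(X)\geq d+2$ and $\ex_d(F[X])\leq s_d(X)$.
\end{prop}

The proof takes up the rest of the section.

\paragraph{Reduced weights.}
Consider integer functions $u$ with $0\leq u\leq w$ for which some decomposition has $u(K)\leq d+1$ for all components $K$ of $F$.
The function $u\equiv0$ qualifies.
Fix such a $u$ with $u(V)$ maximum, and call the corresponding decompositions \emph{admissible}.
By assumption there is a vertex $r$ with $u(r)<w(r)$, and we fix one.
The maximality of $u$ gives:
\begin{enumerate}[label=\textbf{(P\arabic*)}]
 \item In an admissible decomposition, each component $K$ of $F$ has $u(K)=w(K)$ or $u(K)=d+1$.
  In particular $u(K)\geq1$, and the component of $r$ has $u(K)=d+1$.\label{enum:P1}
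\end{enumerate}

Take an admissible decomposition with $|F|$ minimum.
Then the ends of each edge of $F$ lie in a common rigid set, so the largest rigid set containing $r$ is closed.
We may therefore choose an admissible decomposition and a closed set $X\ni r$ in it with $|X|$ as small as possible.

Call a decomposition of $G[X]$ admissible if it has $u(K)\leq d+1$ for all components $K$ of its last forest.
Since $X$ is closed, any such decomposition can be substituted into the chosen one, and the result is an admissible decomposition of $G$.
So~\ref{enum:P1} also holds for $G[X]$, and the choice of $X$ gives:
\begin{enumerate}[label=\textbf{(P\arabic*)},start=2]
 \item In an admissible decomposition of $G[X]$, no proper subset of $X$ that contains $r$ is closed.\label{enum:P2}
\end{enumerate}
Until the end of Lemma~\ref{lem:one-tree} we work only in $G[X]$.

\begin{defn}
 An \emph{ordered decomposition} is an admissible decomposition of $G[X]$ in which $T_1,\dots,T_k$ are spanning trees, rooted at $r$, together with an enumeration $R_1,\dots,R_m$ of the components of $F$ and vertices $x_t\in R_t$, such that
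 \begin{itemize}
  \itemsep0pt
  \item $x_1=r$, and
  \item for each $t\geq2$ there is an index $i(t)$ such that $x_t$ is the parent in $T_{i(t)}$ of a vertex of $R_1\cup\dots\cup R_{t-1}$.
 \end{itemize}
\end{defn}

Counting edges shows that $m=\delta(X)-k$ in every ordered decomposition.
In an admissible decomposition with $k$ spanning trees, every initial segment $x_1,\dots,x_s$ that obeys these rules can be completed.
Indeed, if it cannot be extended, then $R_1\cup\dots\cup R_s$ contains the parents of all its vertices other than $r$.
It is then closed, and so equals $X$ by~\ref{enum:P2}.
In particular, ordered decompositions exist.
Fix one for which
\[
 \big(w(R_1),\dots,w(R_m)\big)
\]
is lexicographically smallest, and fix the indices $i(t)$.

\begin{lem}\label{lem:improve}
 Let $1\leq t\leq m$, and let $(T'_1,\dots,T'_k,F')$ be an admissible decomposition of $G[X]$, in which the $T'_i$ need not be connected.
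 Assume that $R_1,\dots,R_{t-1}$ are components of $F'$, and that for each $i$ and each $v\in R_1\cup\dots\cup R_{t-1}$ the path from $v$ to $r$ in $T_i$ lies in $T'_i$.
 Let $R'$ be the component of $F'$ that contains $x_t$.
 Then
 \begin{enumerate}[label=(\roman*)]
  \itemsep0pt
  \item $x_t$ is joined to $r$ in every $T'_i$;\label{enum:joined}
  \item $w(R')\geq w(R_t)$, and if equality holds, then every vertex of $R'$ is joined to $r$ in every $T'_i$.\label{enum:not-smaller}
 \end{enumerate}
\end{lem}
\begin{proof}
 Let $Q$ be the largest set that contains $r$ and is rigid in the new decomposition.
 Let $s\leq t$ be the largest index with $R_1\cup\dots\cup R_{s-1}\subseteq Q$.
 For a vertex of $R_1\cup\dots\cup R_{s-1}$, its path to $r$ in $T_i$ is also its path to $r$ in $T'_i$, and so lies inside $Q$.
 Hence $x_1,\dots,x_s\in Q$.
 Let $C$ be the component of $F'$ that contains $x_s$, so $C=R_s$ if $s<t$ and $C=R'$ if $s=t$.

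 Let $B=T'_1\cup\dots\cup T'_k$.
 If $C\not\subseteq Q$, choose an edge $f$ of $F'[C]$ with exactly one end in $Q$, and add it to $B$.
 By the maximality of $Q$, no rigid set contains both ends of $f$, so $B$ can still be partitioned into $k$ forests.
 Such edge sets form a matroid, and $G[X]$ has $k$ edge-disjoint spanning trees.
 We can therefore move further edges from $F'$ to $B$ until $B$ is the union of $k$ edge-disjoint spanning trees $T''_1,\dots,T''_k$.

 No edge inside $Q$ has been moved, because $B$ already had $k(|Q|-1)$ edges there.
 Each $T''_i[Q]$ is thus a spanning tree of $Q$, and we may replace it by $T'_i[Q]$.
 The resulting decomposition is admissible, since $F'$ has only lost edges.
 The sets $R_1,\dots,R_{s-1}$ are still components, and their vertices have the same parents as in $T_1,\dots,T_k$.
 So $x_1,\dots,x_s$ can be completed to an ordered decomposition.
 Its $s$-th component $C''$ is a subset of $C$, and a proper one if $C\not\subseteq Q$.
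 By minimality, $w(C'')\geq w(R_s)$.

 If $s<t$, then $C=R_s\not\subseteq Q$ by the choice of $s$, and so $w(C'')<w(R_s)$, a contradiction.
 Hence $s=t$, and $x_t\in Q$ gives~\ref{enum:joined}.
 Moreover $w(R')\geq w(C'')\geq w(R_t)$, where the first inequality is strict unless $R'\subseteq Q$.
 This gives~\ref{enum:not-smaller}.
\end{proof}

Put $\lambda=(d+2)/2$ and $u_t=u(R_t)$, and write $a^+=\max\{a,0\}$.
The next lemma says that the light components entered through $T_j$ are compensated by heavy components.

\begin{lem}\label{lem:one-tree}
 For each $j\in\{1,\dots,k\}$,
 \[
  \sum_{t\geq2,\ i(t)=j}(\lambda-u_t)\ \leq\ \sum_{t\geq2,\ i(t)\neq j}(u_t-\lambda)^+.
 \]
\end{lem}
\begin{proof}
 Let $H$ be the graph $T_j\cup F$ on $X$, and let $e_H$ count edges of $H$.
 Let $g$ agree with $u$, except that $g(r)=u(r)+1$.
 By~\ref{enum:P1}, $g(R_1)=2\lambda$.
 Put $h(x_t)=(\lambda-u_t)^+$ for all $t\geq2$ with $i(t)\neq j$, and $h(v)=0$ for all other vertices.
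 For $Y\subseteq X$ define
 \[
  \Phi(Y)=\lambda\big(2|Y|-e_H(Y)\big)-g(Y)-h(Y).
 \]
 Let $Y$ be a largest set among those that minimize $\Phi$.
 In particular $\Phi(Y)\leq\Phi(\emptyset)=0$.

 Suppose that $Y=X$.
 Since $e_H(X)=(|X|-1)+(|X|-m)$, we get
 \[
  0\geq\Phi(X)=\lambda(m+1)-g(X)-h(X)=\sum_{t\geq2}(\lambda-u_t)-\sum_{t\geq2,\ i(t)\neq j}(\lambda-u_t)^+,
 \]
 which rearranges to the claim.
 It remains to rule out $Y\neq X$.

 So assume that $W=X\setminus Y$ is nonempty.
 For every nonempty $Z\subseteq W$ we have $\Phi(Y\cup Z)>\Phi(Y)$.
 In the notation of Lemma~\ref{lem:outside}, this says that
 \begin{equation}\label{eq:slack}
  \sigma(Z)>h(Z)\geq0.
 \end{equation}
 Let $Y_0$ be the component of $T_j[Y]$ that contains $r$, with $Y_0=\emptyset$ if $r\notin Y$.
 The parent in $T_j$ of a vertex of $Y_0\setminus\{r\}$ is again in $Y_0$.
 Let $t$ be the smallest index with $R_t\not\subseteq Y_0$.

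 Apply Lemma~\ref{lem:outside} to $H$, $Y$, $\lambda$, and $g$.
 If $t\geq2$ and $x_t\in W$, we also use its last part, with $x=x_t$ and $\tau=u_t$.
 This is allowed for the following reason.
 As $R_1\cup\dots\cup R_{t-1}\subseteq Y_0$ and $x_t\notin Y_0$, we have $i(t)\neq j$.
 So $h(x_t)\geq\lambda-\tau$, and~\eqref{eq:slack} gives the required bound on $\sigma$.
 Also $0<\tau<2\lambda$, since $1\leq u_t\leq d+1$.

 With the resulting $T^\circ$ and $F^\circ$ put
 \[
  T'_j=T_j[Y]\cup T^\circ,\qquad F'=F[Y]\cup F^\circ,\qquad T'_i=T_i\quad(i\neq j).
 \]
 By~\ref{enum:separate}, $T'_j$ is a forest, and two vertices of $Y$ are joined in $T'_j$ only if they are joined in $T_j[Y]$.
 By~\ref{enum:light}, $F'$ is a forest, and each of its components either lies in $Y$ and is contained in a component of $F$, or lies in $W$ and has $g$-weight at most $d+1$.
 So we have an admissible decomposition.
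 It satisfies the assumptions of Lemma~\ref{lem:improve}, because $R_1\cup\dots\cup R_{t-1}\subseteq Y_0$.
 Let $R'$ be the component of $F'$ that contains $x_t$.

 \medskip\noindent\textbf{Case 1: $x_t\in Y$.}
 Then $r\in Y$, since either $r=x_t$ or $r\in R_1\subseteq Y_0$.
 We have $R'\subseteq R_t\cap Y$.
 By Lemma~\ref{lem:improve}\ref{enum:not-smaller}, $R'=R_t$ and all its vertices are joined to $r$ in $T'_j$.
 They are then joined to $r$ in $T_j[Y]$, so $R_t\subseteq Y_0$.
 This contradicts the choice of $t$.

 \medskip\noindent\textbf{Case 2: $x_t\in W$ and $t=1$.}
 Then $R'$ contains $r$ and $u(R')=g(R')-1\leq d$, contradicting~\ref{enum:P1}.

 \medskip\noindent\textbf{Case 3: $x_t\in W$ and $t\geq2$.}
 By Lemma~\ref{lem:improve}\ref{enum:joined}, $T'_j$ joins $x_t$ to $r\in Y$, so $T^\circ$ joins $x_t$ to $Y$.
 Now~\ref{enum:dichotomy} gives $u(R')<u_t\leq d+1$.
 By~\ref{enum:P1} we get $w(R')=u(R')<u_t\leq w(R_t)$, contradicting Lemma~\ref{lem:improve}\ref{enum:not-smaller}.
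\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense-set}]
 For $1\leq u_t\leq d+1$ we have $(u_t-\lambda)^+\leq(u_t-1)/2$.
 Summing Lemma~\ref{lem:one-tree} over all $j$ therefore gives
 \[
  \sum_{t\geq2}\Big(\frac d2-(u_t-1)\Big)=\sum_{t\geq2}(\lambda-u_t)\leq(k-1)\sum_{t\geq2}(u_t-\lambda)^+\leq\frac{k-1}2\sum_{t\geq2}(u_t-1).
 \]
 Hence $\sum_{t\geq2}(u_t-1)\geq(m-1)d/(k+1)$, that is, $\sum_{t\geq2}u_t\geq q(m-1)$.
 Using $u_1=d+1$ and $\delta(X)=m+k$ we obtain
 \[
  u(X)\geq d+1+q(m-1)=q\,\delta(X)-k.
 \]
 So the integer $w(X)-u(X)$ is at most $s_d(X)$.
 Now take the admissible decomposition of $G$ in which $X$ was chosen to be closed.
 Each component $K$ has $w(K)-d-1\leq w(K)-u(K)$, so $\ex_d(F[X])\leq w(X)-u(X)\leq s_d(X)$.
 Finally, $w(X)\geq w(R_1)>u_1=d+1$.
\end{proof}

\section{Proofs of Decomposition Results}\label{sec:proofs}

To \emph{contract} a nonempty set $X$ means to delete the edges inside $X$ and to identify $X$ to a single vertex of weight $d+1$.

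\begin{lem}\label{lem:contract}
 Let $G'$ arise from $G$ by contracting $X$ to a vertex $z$, and let $s'_d$ be computed in $G'$.
 If $z\in Z\subseteq V(G')$ and $\tilde Z=(Z\setminus\{z\})\cup X$, then $s'_d(Z)+s_d(X)\leq s_d(\tilde Z)$.
 Consequently $S_d(G')+s_d(X)\leq S_d(G)$.
\end{lem}
\begin{proof}
 In $G'$ we have $\delta'(Z)=\delta(\tilde Z)-\delta(X)+k+1$ and $w'(Z)=w(\tilde Z)-w(X)+d+1$.
 As $q(k+1)=k+d+1$, it follows that
 \[
  \big(k+w'(Z)-q\,\delta'(Z)\big)+\big(k+w(X)-q\,\delta(X)\big)=k+w(\tilde Z)-q\,\delta(\tilde Z).
 \]
 Rounding down gives the first claim.
 For the second, take an optimal family in $G'$.
 If a member $Z$ contains $z$, replace it by $\tilde Z$, and otherwise add $X$ to the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
 We use induction on $w(V)$.
 If $G$ has a decomposition of excess $0$, we are done.
 Otherwise take the decomposition $(T_1,\dots,T_k,F)$ and the closed set $X$ from Proposition~\ref{prop:dense-set}.
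 Let $G'$ arise by contracting $X$ to a vertex $z$.
 Since $X$ is closed, the decomposition induces one of $G'$, and so $a_f(G')\leq k+1$.
 The total weight has decreased because $w(X)\geq d+2$.
 By induction $G'$ has a decomposition $(T'_1,\dots,T'_k,F')$ with $\ex_d(F')\leq S_d(G')$.

 The sets $T'_i\cup T_i[X]$ and $F'\cup F[X]$ are forests, and they form a decomposition of $G$.
 The component of $z$ in $F'$ has weight $d+1+a$ for some $a\geq0$, and it contributes $a$ to $\ex_d(F')$.
 In $G$, each of its branches at $z$ is attached by one edge to a component of $F[X]$.
 These branches have total weight $a$, so attaching them raises the excess of $F[X]$ by at most $a$.
 By Lemma~\ref{lem:contract},
 \[
  \ex_d\big(F'\cup F[X]\big)\leq\ex_d(F')+\ex_d(F[X])\leq S_d(G')+s_d(X)\leq S_d(G).\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
 We have $s_d(X)\leq0$ if and only if $(k+d+1)\delta(X)-(k+1)|X|>k^2-1$.
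 The left-hand side is the integer $(k+1)(k+d)|X|-(k+d+1)e(X)$.
 So $G$ is $(k,d)$-sparse if and only if $S_d(G)=0$, and~\ref{enum:sparse} follows from Theorem~\ref{thm:deficiency}.

 For~\ref{enum:linear}, note that $\delta(X)\geq k+1+(k+1-\gamma)(|X|-1)$ for every nonempty $X$.
 Hence
 \[
  s_d(X)\leq\big(1-q(k+1-\gamma)\big)(|X|-1)-d.
 \]
 Summing over disjoint sets gives $S_d(G)\leq n\cdot\max\{0,\,1-q(k+1-\gamma)\}$, and Theorem~\ref{thm:deficiency} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
 Fix $n$.
 We prove the following by downward induction on $d$.
 Every graph $G$ with at most $n$ vertices and $a_f(G)\leq k+1$ has a decomposition in which, for all $d'\geq d$, each component of $F$ with more than $d'$ edges lies in a $d'$-dense set.
 For $d=n$ any decomposition will do, and $d=0$ is the theorem.

 Let $d<n$.
 Partition $V(G)$ into singletons and $d$-dense sets, using as few parts as possible.
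 Contract each $d$-dense part, and call the resulting weighted graph $G'$.
 No single vertex of $G'$ is $d$-dense, since all weights are at most $d+1$.
 If a larger set were $d$-dense in $G'$, then by repeated use of Lemma~\ref{lem:contract} its preimage would be $d$-dense in $G$.
 We could then merge its parts, contradicting the choice of the partition.
 So $S_d(G')=0$.

 Next we check that $a_f(G')\leq k+1$, that is, $\delta'(Z)\geq k+1$ for all $Z\subseteq V(G')$ with $|Z|\geq2$.
 If $Z$ contains no contracted vertex, this is inherited from $G$.
 Otherwise $w'(Z)\geq d+2$, and $s'_d(Z)\leq0$ gives $q\,\delta'(Z)>k-1+w'(Z)\geq q(k+1)$.

 By Theorem~\ref{thm:deficiency}, $G'$ has a decomposition of excess $0$.
 In its last forest the contracted vertices are isolated, and all other components have at most $d$ edges.
 For each $d$-dense part $X$ take a decomposition of $G[X]$ as given by the induction hypothesis for $d+1$.
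 Together these form a decomposition of $G$.
 A component of its last forest with more than $d$ edges is a component of the decomposition of some $G[X]$.
 It lies in the $d$-dense set $X$, and for $d'>d$ the claim holds by induction.
\end{proof}

\section{Tightness}\label{sec:tight}

The examples below are of the same kind as those in~\cite{MORZ12,KKWWZ13}, which cover the case $s=1$.
A small set of vertices meets all edges, and so $F$ has few nontrivial components.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
 Take a cycle on $n\geq3$ vertices, which we call \emph{old}.
 Replace one of its edges by $d+s$ parallel edges, and every other edge by $k+d$ parallel edges.
 There are now $m=(k+d)n-k+s$ edges.
 Replace each such edge $ab$ by a \emph{new} vertex that is joined to $a$ by $k$ parallel edges and to $b$ by one edge, and call the resulting graph $G$.
 Giving each of $k+1$ forests one edge at each new vertex shows that $a_f(G)\leq k+1$.

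 In any decomposition of $G$ we have
 \[
  |F|\geq(k+1)m-k(n+m-1)=dn+s.
 \]
 Every edge has an old end, so at most $n$ components of $F$ contain an edge.
 Hence $\ex_d(F)\geq|F|-dn\geq s$, and $S_d(G)\geq s$ by Theorem~\ref{thm:deficiency}.

 For the upper bound let $X$ be a nonempty vertex set.
 Suppose it has $n'$ old vertices, $m'$ new vertices with both neighbors in $X$, and $m''$ other new vertices.
 If $n'=0$, then $e(X)=0$ and $s_d(X)<0$.
 So let $n'\geq1$.
 From $e(X)\leq(k+1)m'+km''$ we get $\delta(X)\geq(k+1)n'+m''$, and so
 \begin{equation}\label{eq:example}
  s_d(X)\leq k+m'-(k+d)n'.
 \end{equation}
 Mark $s$ of the new vertices that come from the exceptional edge of the cycle.
 The number of unmarked vertices counted by $m'$ is at most $(k+d)(n'-1)$ if $n'<n$, and at most $(k+d)n-k$ if $n'=n$.
 By~\eqref{eq:example}, $s_d(X)$ is at most the number of marked vertices in $X$.
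 Hence $S_d(G)\leq s$, which proves~\ref{enum:tight-s}.

 For~\ref{enum:tight-one} let $s=1$, and put $\gamma=k+\frac d{k+d+1}=\frac{(k+1)(k+d)}{k+d+1}$.
 Every edge of the cycle now has at most $k+d$ copies.
 If $1\leq n'<n$, then $m'\leq(k+d)(n'-1)$, which gives $s_d(X)<0$ and $e(X)\leq\gamma(|X|-1)$.
 If $n'=n$, then $m'\leq(k+d)n$ gives $e(X)\leq\gamma|X|\leq\gamma\frac n{n-1}(|X|-1)$.
 In this case~\eqref{eq:example} shows that $X$ can be $d$-dense only if $m'=m$, that is, $X=V(G)$.
 Thus $V(G)$ is the only $d$-dense set, and $a_f(G)\leq\gamma n/(n-1)\leq\gamma+\varepsilon$ for large $n$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have bounded the excess of the last forest by the deficiency of the graph, and shown that its large components can be confined to dense subgraphs.
Three questions are not answered by our proof.

First, the lexicographic choice in Section~\ref{sec:ordered} gives no polynomial bound on the number of improvements.
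We do not know whether the decompositions can be found in polynomial time for all $k$.
Second, for pseudoforests one can require in addition that the components of $F$ have diameter at most $2\lceil d/(k+1)\rceil$~\cite{MMS25}.
Our method controls only the size of components, and we do not know whether this diameter bound holds for forests under~\eqref{eq:threshold}.
Third, when $a_f(G)$ is close to $k+1$, as for triangulations, counting edges forces large components.
In that range it remains to find general conditions under which the last forest can be a tree of small maximum degree, as asked by Knauer and Ueckerdt~\cite{KU19}.

\begin{thebibliography}{99}

\bibitem{CKKWZ17}
M.~Chen, S.-J. Kim, A.~V. Kostochka, D.~B. West, and X.~Zhu.
Decomposition of sparse graphs into forests: the Nine Dragon Tree Conjecture for $k\leq2$.
\emph{J. Combin. Theory Ser. B}, 122:741--756, 2017.

\bibitem{EF65}
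J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:147--153, 1965.

\bibitem{Gale57}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{Gon09}
D.~Gon\c{c}alves.
Covering planar graphs with forests, one having bounded maximum degree.
\emph{J. Combin. Theory Ser. B}, 99(2):314--322, 2009.

\bibitem{GM20}
L.~Grout and B.~Moore.
The pseudoforest analogue for the Strong Nine Dragon Tree Conjecture is true.
\emph{J. Combin. Theory Ser. B}, 145:433--449, 2020.

\bibitem{JY17}
H.~Jiang and D.~Yang.
Decomposing a graph into forests: the Nine Dragon Tree Conjecture is true.
\emph{Combinatorica}, 37(6):1125--1137, 2017.

\bibitem{KKWWZ13}
S.-J. Kim, A.~V. Kostochka, D.~B. West, H.~Wu, and X.~Zhu.
Decomposition of sparse graphs into forests and a graph with bounded degree.
\emph{J. Graph Theory}, 74(4):369--391, 2013.

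\bibitem{KU19}
K.~Knauer and T.~Ueckerdt.
Decomposing $4$-connected planar triangulations into two trees and one path.
\emph{J. Combin. Theory Ser. B}, 134:88--109, 2019. arXiv:1710.02411.

\bibitem{LST90}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Programming}, 46:259--271, 1990.

\bibitem{Mies25}
S.~Mies.
\emph{The Nine Dragon Tree Conjectures}.
Dissertation, Johannes Gutenberg University Mainz, 2025.

\bibitem{MM23}
S.~Mies and B.~Moore.
The Strong Nine Dragon Tree Conjecture is true for $d\leq k+1$.
\emph{Combinatorica}, 43:1215--1239, 2023.

\bibitem{MM24a}
S.~Mies and B.~Moore.
The Strong Nine Dragon Tree Conjecture is true for $d\leq2(k+1)$.
arXiv:2403.05178, 2024.

\bibitem{MM24b}
S.~Mies and B.~Moore.
An approximate version of the Strong Nine Dragon Tree Conjecture.
arXiv:2406.05022, 2024.

\bibitem{MM24c}
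S.~Mies and B.~Moore.
The Overfull Nine Dragon Tree Conjecture is true.
\emph{Innov. Graph Theory}, 1:21--32, 2024.

\bibitem{MMS25}
S.~Mies, B.~Moore, and E.~Smith-Roberge.
Beyond the pseudoforest Strong Nine Dragon Tree Theorem.
\emph{European J. Combin.}, 130:104214, 2025.

\bibitem{MORZ12}
M.~Montassier, P.~Ossona de Mendez, A.~Raspaud, and X.~Zhu.
Decomposing a graph into forests.
\emph{J. Combin. Theory Ser. B}, 102(1):38--52, 2012.

\bibitem{NW64}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.}, 39:12, 1964.

\bibitem{Yang18}
D.~Yang.
Decomposing a graph into forests and a matching.
\emph{J. Combin. Theory Ser. B}, 131:40--54, 2018.

\end{thebibliography}

\end{document}
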